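\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Om}{\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\Th}{\Theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Boundedness in three-dimensional thermoviscoelasticity\\ up to the critical growth of the heat capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Kelvin--Voigt system
\[
\left\{\begin{array}{l}
u_{tt}=\dv\big(\D\eps(u_t)+\C\eps(u)-\Th\B\big)+f,\\[3pt]
\kappa(\Th)\Th_t=\dv(k(\Th)\nabla\Th)+\D\eps(u_t):\eps(u_t)-\Th\B:\eps(u_t)+g
\end{array}\right.\qquad(\star)
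\]
for a clamped and insulated body $\Om\subset\mathbb R^3$, where $\kappa(\Th)\simeq\Th^\sigma$ and $k(\Th)\gtrsim\Th^\beta$ at high temperatures. If $\beta>\frac15$, or if $\sigma>\frac15$ and $2\sigma+3\beta\ge1$, then regular data of any size give rise to a unique global regular solution, and the temperature stays between two positive constants for all time. For constant conductivity this includes the energy-critical exponent $\sigma=\frac12$ and Debye's law $\kappa(\Th)=\Th^3$, for which global regularity had been left open. It also includes constant heat capacity whenever $\beta>\frac15$.
\end{abstract}

\section{Introduction}

A viscoelastic solid heats up when it is deformed, and the resulting thermal stress deforms it further. At small strains, the standard description of this feedback is the Kelvin--Voigt system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
u_{tt}=\dv\big(\D\eps(u_t)+\C\eps(u)-\Th\B\big)+f,&x\in\Om,\ t>0,\\[4pt]
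\kappa(\Th)\Th_t=\dv(k(\Th)\nabla\Th)+\D\eps(u_t):\eps(u_t)-\Th\B:\eps(u_t)+g,&x\in\Om,\ t>0,\\[4pt]
u=0,\quad\partial_\nu\Th=0,&x\in\partial\Om,\ t>0,\\[4pt]
u(\cdot,0)=u_0,\quad u_t(\cdot,0)=u_1,\quad\Th(\cdot,0)=\Th_0,&x\in\Om.
\end{array}\right.
\end{equation}
Here $u$ is the displacement, $\eps(u)=\frac12(\nabla u+\nabla u^T)$ is the strain and $\Th$ is the absolute temperature. The tensors $\D$, $\C$ and $\B$ describe viscosity, elasticity and thermal expansion, $\kappa$ is the heat capacity and $k$ is the heat conductivity. The heat source is quadratic in $(\Th,\eps(u_t))$, and the question is whether it can produce unbounded temperatures.

In one space dimension, global smooth solutions go back to \cite{Sle,Daf,DH}. In three dimensions with constant $\kappa$ and $k$, one has local solutions \cite{BB} and global solutions for small data \cite{Shi}. For large data, Winkler \cite{Win} recently constructed generalized solutions for a wide class of heat capacities, including constant ones, and proved their stabilization. Lower bounds for their temperature were obtained in \cite{Fri}. These results do not assert regularity.

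More is known if the heat capacity grows. For constant $k$ and $\kappa(\Th)\simeq\Th^\sigma$, Blanchard and Guib\'e \cite{BG} and Roub\'\i\v cek \cite{Rou} found renormalized and very weak solutions when $\sigma>\frac12$. The work closest to ours is that of Paw\l ow and Zaj\c aczkowski on isotropic bodies with constant conductivity. They obtained global regular solutions for $\kappa(\Th)=c\,\Th$ in \cite{PZ13}, for $\kappa(\Th)=c\,\Th^\sigma$ with $\frac12<\sigma\le1$ in \cite{PZ17}, and for the Einstein--Debye law $\kappa(\Th)=c_1\Th^3+c_2\Th$ in \cite{PZ18}, where the pure Debye law $\kappa(\Th)=c\,\Th^3$ is left as an open problem. None of the results in this paragraph reaches $\sigma=\frac12$. At that exponent the conserved thermal energy is exactly scale invariant, so interpolation against it yields no small factor.

Alternatively, one may keep $\kappa$ constant and let the conductivity grow. Here the results we know of concern weak or entropic solutions \cite{EJK,RR}. In \cite{RR}, which treats a larger system, the growth of $k$ has to be superlinear.

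Our aim is to prove global regularity and boundedness in a range which contains the critical exponent, Debye's law, and constant heat capacity with slowly growing conductivity. Let $\Om\subset\mathbb R^3$ be a bounded domain with smooth boundary. Let $\B$ be a symmetric matrix, and let $\C$ and $\D$ be symmetric positive definite linear maps on the space of symmetric matrices. All three are constant, but need not be isotropic. We suppose that $\kappa,k\in C^2((0,\infty))$ satisfy
\begin{equation}\label{coef}
\left\{\begin{array}{ll}
c_0s^m\le\kappa(s)\le c_0^{-1}&\text{for }0<s\le1,\\[3pt]
c_0s^\sigma\le\kappa(s)\le c_0^{-1}s^\sigma&\text{for }s\ge1,\\[3pt]
k(s)\ge c_0(1+s)^\beta&\text{for }s>0
\end{array}\right.
\end{equation}
with some $c_0>0$ and $m,\sigma,\beta\ge0$. For the data we fix $q>5$ and require that
\begin{equation}\label{data}
\left\{\begin{array}{l}
u_0,u_1\in W^{2,q}(\Om;\mathbb R^3)\cap W_0^{1,q}(\Om;\mathbb R^3),\\[3pt]
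\Th_0\in W^{2,q}(\Om),\quad\Th_0>0\text{ in }\bar\Om,\quad\partial_\nu\Th_0=0\text{ on }\partial\Om,\\[3pt]
|f|,\,g\in L^\infty(\Om\times(0,\infty))\cap L^1((0,\infty);L^2(\Om)),\quad g\ge0.
\end{array}\right.
\end{equation}
A solution on $[0,T)$ is called \emph{regular} if $\Th>0$ in $\bar\Om\times[0,T)$ and if $u_t$ and $\Th$ belong to $W_q^{2,1}(\Om\times(0,T'))$ for all $T'<T$. We shall prove the following.

\begin{thm}\label{main}
Assume \eqref{coef} with
\begin{equation}\label{range}
\beta>\tfrac15,\qquad\text{or}\qquad\sigma>\tfrac15\ \text{ and }\ 2\sigma+3\beta\ge1.
\end{equation}
Then for all data satisfying \eqref{data}, problem \eqref{sys} has a unique global regular solution. Moreover, there is $C>0$ such that $\Th\ge\frac1C$ in $\Om\times(0,\infty)$ and
\[
\|u(\cdot,t)\|_{W^{2,q}(\Om)}+\|u_t(\cdot,t)\|_{W^{1,\infty}(\Om)}+\|\Th(\cdot,t)\|_{W^{1,\infty}(\Om)}\le C\qquad\text{for all }t>0.
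\]
\end{thm}

\begin{remark}
For constant $k$, condition \eqref{range} reads $\sigma\ge\frac12$, and Debye's law is the case $m=\sigma=3$. For constant $\kappa$ it reads $\beta>\frac15$. If $f$ and $g\ge0$ are only bounded on bounded time intervals, global existence follows by cutting them off at large times.
\end{remark}

\begin{remark}
The exponents in \eqref{range} have a heuristic explanation. Let $\Th$ and $\eps(u_t)$ be of size $H\gg1$ on a ball of radius $r$. Conduction balances heating when $r^2=H^{\beta-1}$. The ball then carries thermal energy $H^{(2\sigma+3\beta-1)/2}$ and kinetic energy $H^{(5\beta-1)/2}$. Thus \eqref{range} contains all exponents for which one of the two energies is subcritical, together with the part $\sigma>\frac15$ of the critical line of the thermal energy. We make no claim outside \eqref{range}. In particular, the segment $\beta=\frac15$, $\sigma\le\frac15$ and the case of constant $\kappa$ and $k$ are not settled here.
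\end{remark}

The proof starts from an idea of Cao \cite{Cao} for a chemotaxis-haptotaxis model. Maximal Sobolev regularity with an exponential weight in time converts a coupling term into a power of the unknown, and this power is absorbed by dissipation, uniformly in time. We apply this to the strain rate, with heat conduction in the role of logistic damping. Maximal regularity on finite time intervals is also the main tool of \cite{PZ13}. The absorption succeeds once $\Th^{3(1-\beta)/2}$ is uniformly integrable, a criterion analogous to the one in \cite{Cao2} for the Keller--Segel system.

The main new step is to verify this criterion on the critical line, for arbitrarily large energy. We measure the thermal energy stored below a temperature level $S$ by a bounded test function, as is familiar from the $L^1$ theory \cite{BoG,BG}. We then show that this quantity is almost nondecreasing in time, with an error independent of $S$, provided that little energy lies at intermediate levels. Applied to the lowest level at which energy accumulates, this rules out concentration.

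\section{Preliminaries}

Throughout the paper we assume \eqref{coef} and \eqref{data}. Since \eqref{coef} and \eqref{range} remain true when an exponent $\beta>\frac12$ is replaced by $\frac12$, we may suppose that $\beta\le\frac12$. We may also suppose that $m\ge\sigma$. We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$, and
\[
v=u_t,\quad\xi=\eps(v),\quad Q(\xi)=\D\xi:\xi,\quad\theta=1+\Th,\quad A=-\dv\D\eps(\cdot),\quad A_\C=-\dv\C\eps(\cdot).
\]
Both operators carry Dirichlet conditions. The positive constants $c$ and $C$ may depend on the data and on integrability exponents, but never on time. We begin with local solvability.

\begin{lem}\label{loc}
There is $T\in(0,\infty]$ such that \eqref{sys} has a unique regular solution on $[0,T)$. If $T<\infty$, then
\[
\|v\|_{W_q^{2,1}(\Om\times(0,t))}+\|\Th\|_{W_q^{2,1}(\Om\times(0,t))}+\|1/\Th\|_{L^\infty(\Om\times(0,t))}\to\infty\qquad\text{as }t\nearrow T.
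\]
\end{lem}

\begin{proof}
Regard \eqref{sys} as a quasilinear evolution equation for $(u,v,\Th)$ in $(W^{2,q}\cap W_0^{1,q})\times L^q\times L^q$. Its principal part is
\[
(u_t-v,\ v_t+Av,\ \Th_t-\tfrac k\kappa(\Th)\Delta\Th).
\]
With frozen coefficient, this triangular operator has maximal $L^q$ regularity on bounded intervals \cite{DHP}. Because $q>5$, the trace space $W^{2-2/q,q}$ embeds into $C^1(\bar\Om)$. All remaining terms are therefore locally Lipschitz on the part of the trace space where $\Th>0$, and the local theory in \cite{Pr} applies. If the displayed quantity stays bounded, then $(u,v,\Th)$ converges in the trace space as $t\nearrow T$, with positive limit temperature, and the solution can be continued.
\end{proof}

From now on $T$ denotes the maximal existence time. The two laws of thermodynamics give the following basic information. We put $E(s)=\int_0^s\kappa(r)\,dr$ and $\eta(s)=\int_1^s\frac{\kappa(r)}r\,dr$.

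\begin{lem}\label{basic}
There is $C>0$ such that
\begin{equation}\label{energy}
\|v\|_2+\|\eps(u)\|_2+\io E(\Th)+\|\Th\|_{1+\sigma}\le C\qquad\text{for all }t\in(0,T).
\end{equation}
Moreover, $\io\eta(\Th)$ is nondecreasing in time, and
\begin{equation}\label{entropy}
\cP:=\io k(\Th)\frac{|\nabla\Th|^2}{\Th^2}+\io\frac{Q(\xi)}\Th\quad\text{belongs to }L^1((0,T)).
\end{equation}
\end{lem}

\begin{proof}
Testing the first equation with $v$ and integrating the second, we find
\[
\frac d{dt}\io\Big(\frac12|v|^2+\frac12\C\eps(u):\eps(u)+E(\Th)\Big)=\io f\cdot v+\io g.
\]
This gives \eqref{energy} by \eqref{coef} and \eqref{data}. Since $\io\B:\xi=0$, testing the second equation with $1/\Th$ shows that $\frac d{dt}\io\eta(\Th)\ge\cP$. As $\eta\le E$, \eqref{entropy} follows.
\end{proof}

Next we recall the linear theory for $A$. For $r\in(1,\infty)$, let $(X,Y)$ be one of the pairs
\begin{equation}\label{pairs}
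\big(W_0^{1,r}(\Om),\,W^{-1,r}(\Om)\big)\qquad\text{and}\qquad\big(W^{2,r}(\Om)\cap W_0^{1,r}(\Om),\,L^r(\Om)\big).
\end{equation}

\begin{lem}\label{linear}
For $s\in(1,\infty)$ there is $C>0$ such that on any interval $I=(t_1,t_2)$, the solution of $z_t+Az=F$, $z(t_1)=z_0$ satisfies
\begin{equation}\label{mr}
\|z\|_{L^s(I;X)}\le C\|F\|_{L^s(I;Y)}+C\|z_0\|_X.
\end{equation}
Furthermore, if $\frac65\le r\le2$ and $\frac1r+\frac1{r'}=1$, then for all $t>0$,
\begin{equation}\label{smooth}
\|\nabla e^{-tA}\phi\|_{r'}\le Ct^{\frac14-\frac3{2r}}\|\phi\|_2,\qquad\|e^{-tA}\dv G\|_2\le Ct^{\frac14-\frac3{2r}}\|G\|_r.
\end{equation}
\end{lem}

\begin{proof}
By Korn's inequality, $A$ is strongly elliptic, self-adjoint and positive definite. For the second pair, \eqref{mr} is thus the maximal regularity theorem of \cite{DHP}. The constant does not depend on $I$ because the semigroup decays exponentially. By \cite{See1,See2}, the domain of $A^{1/2}$ in $L^r$ is $W_0^{1,r}$. By duality, $A^{1/2}$ also maps $L^r$ isomorphically onto $W^{-1,r}$, and this transfers \eqref{mr} to the first pair. The first bound in \eqref{smooth} follows from the Gagliardo--Nirenberg inequality and $\|e^{-tA}\phi\|_{H^j}\le Ct^{-j/2}\|\phi\|_2$ for $j=1,2$. The second is its dual.
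\end{proof}

The next lemma is our counterpart of the weighted estimate in \cite[Lemma 2.5]{Cao}. The elastic stress is of the same spatial order as the viscous one, so we first remove it by a change of variables in the spirit of \cite{Peg}.

\begin{lem}\label{weighted}
Let $(X,Y)$ be the first pair in \eqref{pairs} with $r\ge2$, or the second with $2\le r\le q$. There are $\lambda_0\in(0,1]$ and $C>0$ such that for all $\lambda\in(0,\lambda_0]$ and $t\in(0,T)$,
\begin{equation}\label{wmr}
\int_0^te^{\lambda s}\big(\|u\|_X^r+\|v\|_X^r\big)\,ds\le C\int_0^te^{\lambda s}\|\dv(\Th\B)\|_Y^r\,ds+\frac C\lambda e^{\lambda t}.
\end{equation}
In particular, if $\|\dv(\Th\B)\|_Y$ is bounded on $(0,T)$, then so is $\int_{(t-1)_+}^t(\|u\|_X^r+\|v\|_X^r)\,ds$.
\end{lem}

\begin{proof}
The operator $K=A^{-1}A_\C$ is bounded on $X$. If $\omega>0$ is small and $\operatorname{Re}\zeta\ge-\omega$, then $\zeta\D+\C$ has positive definite real part. By the $L^r$ theory of strongly elliptic systems \cite[Chapter 6]{Mor}, $\zeta A+A_\C$ is then an isomorphism from $X$ onto $Y$. Hence $\zeta+K$ is invertible, and $\|e^{-tK}\|_{X\to X}\le Ce^{-\omega t}$. Also, $\io K\phi\cdot\varphi=\io\phi\cdot A_\C A^{-1}\varphi$ for $\phi\in H_0^1$ and $\varphi\in L^2$, so that $\|K\phi\|_2\le C\|\phi\|_2$.

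Now $z=v+Ku$ satisfies $z(0)\in X$ and
\[
u_t+Ku=z,\qquad z_t+Az=f-\dv(\Th\B)+Kv.
\]
Write $[\phi]_X$ for the norm of $e^{\lambda s/r}\phi(s)$ in $L^r((0,t);X)$, and define $[\phi]_Y$ likewise. For $\lambda\le\omega$, the first equation and Young's convolution inequality give
\[
[u]_X+[v]_X\le C[z]_X+C.
\]
Applying \eqref{mr} to $e^{\lambda s/r}z$, we obtain
\[
[z]_X\le C\big([\dv(\Th\B)]_Y+[f]_Y+[Kv]_Y+\lambda[z]_X+1\big).
\]
The embedding $X\subset Y$ is compact and $Y\subset W^{-1,2}$. For each $\epsilon>0$, Ehrling's lemma and \eqref{energy} therefore yield
\[
\|Kv\|_Y\le\epsilon\|v\|_X+C_\epsilon\|v\|_2\le\epsilon\|v\|_X+C_\epsilon.
\]
Choosing $\epsilon$ and $\lambda_0$ small, we arrive at \eqref{wmr}. The last claim follows on taking $\lambda=\lambda_0$.
\end{proof}

When $\kappa$ grows rapidly, the dissipation controls only a power less than one of our functionals. The freedom to choose $\lambda$ compensates for this.

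\begin{lem}\label{ode}
Let $y\ge0$ be locally absolutely continuous on $[0,T)$, and let $D,H\in L^1_{loc}([0,T))$ satisfy $y'+D\le H$ and $y^{1/3}\le c_1D$. Suppose that
\begin{equation}\label{absorb}
\int_0^te^{\lambda s}H\,ds\le\frac12\int_0^te^{\lambda s}D\,ds+\frac{c_2}\lambda e^{\lambda t}\qquad\text{for all }t\in(0,T)\text{ and }\lambda\in(0,\lambda_0].
\end{equation}
Then $y$ is bounded.
\end{lem}

\begin{proof}
Fix $t_*<T$. Put $\bar y=\max\{1,\max_{[0,t_*]}y\}$, $c_3=\min\{\lambda_0,\frac1{2c_1}\}$ and $\lambda=c_3\bar y^{-2/3}$. On $[0,t_*]$ we have $\lambda y\le\frac12D$, and hence $(e^{\lambda s}y)'\le e^{\lambda s}(H-\frac12D)$. By \eqref{absorb}, $\bar y\le1+y(0)+\frac{c_2}{c_3}\bar y^{2/3}$. This bounds $\bar y$ independently of $t_*$.
\end{proof}

\section{Boundedness}

We first bound $\Th$ in every $L^p(\Om)$. A De Giorgi iteration, applied once to $\Th$ and once to $1/\Th$, then confines the temperature to a compact subset of $(0,\infty)$, after which linear theory applies. Most of the section is devoted to the first of these steps.

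\begin{lem}\label{Lp}
Assume \eqref{range}. Then $\sup_{t\in(0,T)}\|\Th(\cdot,t)\|_p<\infty$ for every $p\in[1,\infty)$.
\end{lem}

We begin by reducing this to uniform integrability at the exponent
\[
\rho:=\tfrac32(1-\beta).
\]

\begin{lem}\label{crit}
The conclusion of Lemma \ref{Lp} holds provided that
\begin{equation}\label{ui}
\sup_{t\in(0,T)}\int_{\{\Th>R\}}\Th^\rho\to0\qquad\text{as }R\to\infty.
\end{equation}
\end{lem}

\begin{proof}
Let $p\ge\max\{2,\sigma\}$ and $y=\io\int_0^\Th\kappa(s)(1+s)^{p-1}ds$. Testing the heat equation with $\theta^{p-1}$ and using Young's inequality, we get $y'+D\le H$ with
\[
D=c\,\|\theta^{\frac{p+\beta}2}\|_{H^1}^2,\qquad H=C\io\big(\theta^{p+1}+|\xi|^{p+1}\big).
\]
By Sobolev's inequality, $y\le C\io\theta^{p+\sigma}\le C\io\theta^{3(p+\beta)}\le CD^3$. Lemma \ref{weighted}, with the first pair and $r=p+1$, shows that
\[
\int_0^te^{\lambda s}H\,ds\le C\int_0^te^{\lambda s}\io\theta^{p+1}\,ds+\frac C\lambda e^{\lambda t}.
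\]
For any $R\ge1$, H\"older's inequality gives
\[
\io\theta^{p+1}\le\Big(\int_{\{\Th>R\}}\theta^\rho\Big)^{\frac23}\|\theta^{\frac{p+\beta}2}\|_6^2+(1+R)^{p+1}|\Om|.
\]
In view of \eqref{ui}, a large choice of $R$ yields \eqref{absorb}. So $y$ is bounded, and $y\ge c\io\Th^p-C$.
\end{proof}

If $2\sigma+3\beta>1$, then $1+\sigma>\rho$, and \eqref{ui} follows from \eqref{energy}. When the thermal energy is too weak for this, the kinetic energy can take its place.

\begin{lem}\label{kinetic}
Let $\beta>\frac15$ and $2\sigma+3\beta\le1$. Then \eqref{ui} holds.
\end{lem}

\begin{proof}
Put $a=1-\beta\in[\frac23,\frac45)$ and $y=\io\int_0^\Th\kappa(s)(1+s)^ads$. We test the heat equation with $\theta^a$ and integrate the term containing $\B$ by parts. Since $\|\theta\|_1\le C$, we obtain $y'+D\le H$ with
\[
D=c\,\|\theta\|_{H^1}^2,\qquad H=C\Big(1+\io\theta^a|\xi|^2+\io\theta^a|\nabla\Th|\,|v|\Big).
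\]
As $\sigma<\frac15$, we have $y\le C\io\theta^6\le CD^3$.

Let $V=\|v\|_{H^2}^2$, and define $r_1,r_2$ by $\frac2{r_1}=1-\frac a6$ and $\frac1{r_2}=\frac12-\frac a6$. The Gagliardo--Nirenberg inequality and the bound for $\|v\|_2$ give
\begin{align*}
\io\theta^a|\xi|^2&\le\|\theta\|_6^a\|\nabla v\|_{r_1}^2\le CD^{\frac a2}V^{\frac12+\frac a8},\\
\io\theta^a|\nabla\Th|\,|v|&\le\|\theta\|_6^a\|\nabla\Th\|_2\|v\|_{r_2}\le CD^{\frac{1+a}2}V^{\frac a8}.
\end{align*}
In both lines the exponents add up to $\frac12+\frac{5a}8<1$. Hence $H\le\epsilon(D+V)+C_\epsilon$ for every $\epsilon>0$. Lemma \ref{weighted}, with the second pair and $r=2$, now yields \eqref{absorb}. Thus $y$ is bounded, and so is $\io\Th^{2-\beta}$. Since $2-\beta>\rho$, \eqref{ui} follows.
\end{proof}

There remains the critical case
\begin{equation}\label{line}
0\le\beta<\tfrac15,\qquad1+\sigma=\rho\in(\tfrac65,\tfrac32],
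\end{equation}
which we assume in the next three lemmas. Define
\[
h(x)=(1+\sqrt x)^{-2-2\beta}\quad(x\ge0),\qquad b=\frac{3+2\beta}4.
\]
The function $h$ is decreasing, and for $x>0$,
\begin{equation}\label{h}
h(x)\le\min\{1,x^{-1-\beta}\},\qquad1-h(x)\le C\min\{1,\sqrt x\},\qquad x|h'(x)|\le2h(x).
\end{equation}
For $S\ge1$ we put $\Th_S=\min\{\Th,S\}$, $h_S=h(\Th/S)$ and
\[
L_S(t)=\io\int_0^\Th\kappa(s)h\Big(\frac sS\Big)ds,\qquad N_S(t)=S^{1+\beta}\Big\|\log\Big(1+\frac{\Th^b}{S^b}\Big)\Big\|_6^2.
\]
The quantity $L_S$ measures the thermal energy below the level $S$. It is nondecreasing in $S$, and by \eqref{energy} and \eqref{h},
\begin{equation}\label{LS}
0\le L_S\le C,\qquad|\partial_SL_S|\le C.
\end{equation}
Testing the heat equation with $h_S$ and using $g\ge0$, we obtain
\begin{equation}\label{LS'}
L_S'\ge\frac1S\io k(\Th)\Big|h'\Big(\frac\Th S\Big)\Big||\nabla\Th|^2+\io h_S\big(Q(\xi)-\Th\B:\xi\big).
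\end{equation}
Until the end of the proof of Lemma \ref{noconc}, constants do not depend on the parameters $R,S,\Lambda,\delta,\tau$ unless this is indicated.

\begin{lem}\label{limit}
For each $S\ge1$, the limit $\ell(S)=\lim_{t\nearrow T}L_S(t)$ exists, whether or not $T$ is finite.
\end{lem}

\begin{proof}
Let $\zeta$ be the difference between $h_S\Th$ and its spatial mean. By \eqref{h}, $|\zeta|\le S$ and $|\nabla\zeta|\le CS|\nabla\Th|/\Th$. Using $k(\Th)\ge c_0\theta^\beta$, we infer that
\[
\|\nabla(\theta^{\beta/2}\zeta)\|_2^2\le CS^2\cP,\qquad\|\theta^{\beta/2}\zeta\|_2^2\le\|\theta^\beta\|_{3/2}\|\zeta\|_6^2\le CS^2\cP.
\]
Consequently
\[
\io\Th\zeta^2\le\|\Th\|_\rho^{1-\beta}\|\theta^{\beta/2}\zeta\|_6^2\le CS^2\cP.
\]
Since $\io\B:\xi=0$, \eqref{LS'} gives
\[
L_S'\ge-\io\zeta\,\B:\xi\ge-C\Big(\io\Th\zeta^2\Big)^{\frac12}\Big(\io\frac{Q(\xi)}\Th\Big)^{\frac12}\ge-CS\cP.
\]
The claim follows from \eqref{entropy} and \eqref{LS}.
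\end{proof}

The error in this estimate grows with $S$. The following lemma, which is the core of the paper, removes that dependence. Its hypothesis permits a large amount of energy at temperatures far above $S$.

\begin{lem}\label{mono}
Let $\gamma=\frac54-\frac1{1-\beta}\in(0,\frac14]$. There are $\delta_0>0$ and $C_0>0$ with the following property. Let $1\le R\le S$, and let $I=[t_1,t_2]\subset[0,T)$ have length $\tau\le1$. If
\begin{equation}\label{gap}
\int_{\{\Th>R\}}\Th_S^\rho\le\delta_0\qquad\text{for all }t\in I,
\end{equation}
then
\begin{equation}\label{monoest}
L_S(t_2)\ge L_S(t_1)-C_0R^2\tau^\gamma\qquad\text{and}\qquad\|\Th_S\|_{L^{4/3}(I;L^2(\Om))}\le C_0R^2.
\end{equation}
\end{lem}

\begin{proof}
We write $\|\cdot\|_{s,r}$ for the norm of $L^s(I;L^r(\Om))$, and $\iint$ for integration over $\Om\times I$.

\emph{Step 1. The dissipation.} Let $\psi(x)=\log(1+x^b)$. Both $\psi'(x)^2$ and $x^\beta|h'(x)|$ are comparable to $x^{\beta-\frac12}(1+\sqrt x)^{-3-2\beta}$. The first term on the right of \eqref{LS'} is therefore at least $cS^{1+\beta}\|\nabla\psi(\Th/S)\|_2^2$. Moreover, since $b<1$,
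\[
S^{1+\beta}\|\psi(\Th/S)\|_1^2\le S^{-\frac12}\|\Th^b\|_1^2\le C.
\]
By Sobolev's inequality there is thus $c_1>0$ such that
\begin{equation}\label{step1}
L_S'\ge c_1N_S-C+\io h_S\big(Q(\xi)-\Th\B:\xi\big).
\end{equation}
We have $(\Th_S/S)^b\le C\psi(\Th/S)$, and $\psi(\Lambda)\ge\frac12\log(1+\Lambda)$ for $\Lambda\ge1$. Hence
\begin{equation}\label{N}
\|\Th_S\|_{6b}^{2b}\le CS^{\frac12}N_S,\qquad S^{1+\beta}|\{\Th>\Lambda S\}|^{\frac13}\le\frac{4N_S}{\log^2(1+\Lambda)}\quad(\Lambda\ge1).
\end{equation}
Since $\frac52=(1-\beta)+2b$ and $\frac{1-\beta}\rho=\frac23$, H\"older's inequality, \eqref{gap} and \eqref{N} imply that
\begin{equation}\label{J}
J:=S^{-\frac12}\iint\Th_S^{\frac52}\le C\delta_0^{\frac23}\int_IN_S+CR^2\tau.
\end{equation}
The last term accounts for the set $\{\Th\le R\}$.

\emph{Step 2. Decomposition of the velocity.} With $\Lambda\ge1$ to be fixed, split $\Th=P_1+P_2+P_3$, where
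\[
P_1=h_S\Th,\qquad P_2=(1-h_S)\Th\,\mathbf 1_{\{\Th\le\Lambda S\}},\qquad P_3=(1-h_S)\Th\,\mathbf 1_{\{\Th>\Lambda S\}}.
\]
By \eqref{h},
\begin{equation}\label{Pi}
P_1\le\Th_S,\qquad P_2\le C\Lambda S^{-\frac12}\Th_S^{\frac32},\qquad P_3\le\Th\,\mathbf 1_{\{\Th>\Lambda S\}}.
\end{equation}
On $I$ we have $v=v_1+\dots+v_5$, where $v_5=e^{-(t-t_1)A}v(t_1)$, and where $v_1,\dots,v_4$ vanish at $t_1$ and solve
\[
\partial_tv_i+Av_i=-\dv(P_i\B)\quad(i=1,2,3),\qquad\partial_tv_4+Av_4=\dv\C\eps(u)+f.
\]
Put $\xi_i=\eps(v_i)$ and $W=|\xi_1|+\Th_S$. For all $s,r\in(1,\infty)$, \eqref{mr} gives
\begin{equation}\label{W}
\|W\|_{s,r}\le C\|\Th_S\|_{s,r},\qquad\|\xi_i\|_{s,r}\le C\|P_i\|_{s,r}\quad(i=2,3).
\end{equation}
With $\xi'=\xi-\xi_1$ we have the identity
\[
h_S\big(Q(\xi)-\Th\B:\xi\big)=\big(Q(\xi_1)-P_1\B:\xi_1\big)-(1-h_S)Q(\xi_1)+h_S\big(Q(\xi')+(2\D\xi_1-\Th\B):\xi'\big).
\]
Let $w=|\xi_1|+\Th$. The last bracket is at least
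\[
c|\xi'|^2-Cw|\xi'|\ge-Cw\min\{w,|\xi'|\}\ge-C\sum_{i=2}^5w\min\{w,|\xi_i|\}.
\]
For $i=3$ we bound the minimum by $w^\beta|\xi_3|^{1-\beta}$, and otherwise by $|\xi_i|$. By \eqref{h},
\[
h_Sw\le W,\qquad h_Sw^{1+\beta}\le CW^{1+\beta},\qquad1-h_S\le CS^{-\frac12}W^{\frac12}.
\]
The energy identity for $v_1$ reads $\iint(Q(\xi_1)-P_1\B:\xi_1)=-\frac12\|v_1(t_2)\|_2^2$. Altogether,
\begin{equation}\label{errors}
\begin{split}
\iint h_S\big(Q(\xi)-\Th\B:\xi\big)\ge{}&-\frac12\|v_1(t_2)\|_2^2\\
&-C\iint\Big(S^{-\frac12}W^{\frac52}+W|\xi_2|+W^{1+\beta}|\xi_3|^{1-\beta}+W|\xi_4|+W|\xi_5|\Big).
\end{split}
\end{equation}

\emph{Step 3. The errors.} From \eqref{Pi} and \eqref{W} we get
\begin{equation}\label{e1}
\iint\big(S^{-\frac12}W^{\frac52}+W|\xi_2|\big)\le CJ+C\|\Th_S\|_{\frac52,\frac52}\|P_2\|_{\frac53,\frac53}\le C\Lambda J.
\end{equation}

For the term with $\xi_3$, let $\vartheta=\frac{1+\beta}{2b}$, so that $1-\vartheta=\frac1{4b}$. Define $s_3$ and $r_3$ by
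\[
\frac{1-\beta}{s_3}=1-\vartheta,\qquad\frac{1-\beta}{r_3}=1-\frac\vartheta3.
\]
Then $s_3>1$, and $r_3>1$ because $\vartheta\ge\frac23>3\beta$. Also $\frac1{r_3}=\frac1\rho+\frac1{3s_3}$. Hence \eqref{energy} and \eqref{Pi} give
\[
\|P_3\|_{r_3}^{s_3}\le C|\{\Th>\Lambda S\}|^{\frac13}.
\]
By H\"older's inequality, \eqref{W} and \eqref{N},
\begin{align}
\iint W^{1+\beta}|\xi_3|^{1-\beta}&\le C\|\Th_S\|_{2b,6b}^{1+\beta}\|P_3\|_{s_3,r_3}^{1-\beta}\notag\\
&\le C\Big(S^{\frac12}\int_IN_S\Big)^\vartheta\Big(\frac{S^{-1-\beta}}{\log^2(1+\Lambda)}\int_IN_S\Big)^{1-\vartheta}
=\frac C{\log^{2-2\vartheta}(1+\Lambda)}\int_IN_S.\label{e2}
\end{align}
The powers of $S$ cancel because $\frac\vartheta2=(1+\beta)(1-\vartheta)$. Thus this term carries a small factor for large $\Lambda$, although $\|P_3\|_\rho$ need not be small.

The right-hand side of the equation for $v_4$ is bounded in $W^{-1,2}$. With $Z:=\|\Th_S\|_{\frac43,2}<\infty$, we obtain from \eqref{mr} that
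\begin{equation}\label{e3}
\iint W|\xi_4|\le\|W\|_{\frac43,2}\|\xi_4\|_{4,2}\le C\tau^{\frac14}Z.
\end{equation}

Finally, $\frac14-\frac3{2\rho}=\gamma-1$. By \eqref{smooth} and \eqref{energy},
\[
\|v_1(t_2)\|_2\le C\tau^\gamma,\qquad\|\xi_5(t)\|_{\rho'}\le C(t-t_1)^{\gamma-1}.
\]
Fix $s>1/\gamma$, so that $(1-\gamma)s'<1$. Then
\begin{equation}\label{e4}
\iint W|\xi_5|\le\|W\|_{s,\rho}\|\xi_5\|_{s',\rho'}\le C\tau^{\frac1s}\tau^{\frac1{s'}+\gamma-1}=C\tau^\gamma.
\end{equation}

We integrate \eqref{step1} over $I$ and insert \eqref{J} and \eqref{errors}--\eqref{e4}. Fixing first $\Lambda$ large and then $\delta_0$ small, we conclude that
\begin{equation}\label{step3}
L_S(t_2)-L_S(t_1)\ge\frac{c_1}2\int_IN_S-C\tau^\gamma(R^2+Z).
\end{equation}

\emph{Step 4. The bound for $Z$.} Consider the levels $S_j=2^jR<S$, $j\ge0$. Since $\Th_{S_j}\le\Th_S$, hypothesis \eqref{gap} holds at each of them. So \eqref{step3} holds with $S_j$ in place of $S$ and with the same $Z$. Together with \eqref{LS}, this gives
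\[
\int_IN_{S_j}\le C(R^2+Z).
\]
Let $a_j(t)=|\{\Th>S_j\}|$. Then $a_j\le CS_j^{-\rho}$ by \eqref{energy}, and \eqref{N} shows that
\[
\big(S_ja_j^{\frac12}\big)^{\frac43}=S_j^{\frac13-\beta}a_j^{\frac13}\cdot S_j^{1+\beta}a_j^{\frac13}\le CS_j^{-\frac16}N_{S_j}.
\]
Because $\Th_S\le R+\sum_jS_j\mathbf 1_{\{\Th>S_j\}}$, it follows that
\[
Z\le CR+C\sum_jS_j^{-\frac18}\Big(\int_IN_{S_j}\Big)^{\frac34}\le CR+C(R^2+Z)^{\frac34}.
\]
Hence $Z\le CR^2$, and \eqref{step3} yields \eqref{monoest}.
\end{proof}

To use this lemma, we select a level at which its hypothesis holds automatically.

\begin{lem}\label{noconc}
In the critical case \eqref{line}, \eqref{ui} holds.
\end{lem}

\begin{proof}
We first compare $L_S$ at different levels. Let $R\ge1$ and $S\ge32R$. At a point where $\Th>32R$, every $s\in[\frac12\Th_S,\Th_S]$ satisfies
\[
h(s/S)-h(s/R)\ge h(1)-h(16)\ge\tfrac18-\tfrac1{25}.
\]
Therefore, with some $c_2>0$,
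\begin{equation}\label{lower}
\int_{\{\Th>32R\}}\Th_S^\rho\le c_2(L_S-L_R).
\end{equation}
In the other direction, let $1\le\bar S\le S$. For $s\le\Th$ we have
\[
h(s/S)-h(s/\bar S)\le h(s/S)\big(1-h(\Th/\bar S)\big)\le Ch(s/S)(\Th/\bar S)^{\frac14}.
\]
Also $\int_0^\Th\kappa(s)h(s/S)\,ds\le C\Th_S\theta^\sigma$, by \eqref{h} and $\sigma>0$. Since $2\sigma+\frac12\le1+\sigma$, \eqref{energy} gives
\begin{equation}\label{upper}
L_S-L_{\bar S}\le C\bar S^{-\frac14}\io\Th_S\theta^{\sigma+\frac14}\le c_3\bar S^{-\frac14}\|\Th_S\|_2.
\end{equation}

Let $\ell_\infty=\sup_{S\ge1}\ell(S)<\infty$, and let $0<\delta\le\frac{\delta_0}{5c_2}$. Choose successively $R\ge1$, $\tau\in(0,1]$ and $\bar S\ge32R$ such that
\begin{equation}\label{choice}
\ell(R)>\ell_\infty-\delta,\qquad C_0(32R)^2\tau^\gamma\le\delta,\qquad c_3C_0(32R)^2\bar S^{-\frac14}<\delta\tau^{\frac34}.
\end{equation}
By Lemma \ref{limit} there is $t_0<T$ such that
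\[
L_R>\ell_\infty-\delta\quad\text{and}\quad L_{\bar S}<\ell_\infty+\delta\qquad\text{on }[t_0,T).
\]
If $T<\infty$, we also require that $T-t_0\le\tau$. We claim that
\begin{equation}\label{claim}
L_S(t)\le\ell_\infty+4\delta\qquad\text{for all }S\ge\bar S\text{ and }t\in[t_0,T).
\end{equation}

Suppose not. By \eqref{LS}, the map $S\mapsto\sup_{[t_0,T)}L_S$ is continuous, so it takes the value $\ell_\infty+4\delta$ at some $S>\bar S$. Pick $t_1\in[t_0,T)$ with $L_S(t_1)>\ell_\infty+3\delta$. On $[t_0,T)$ we have $L_S-L_R\le5\delta$. Thus \eqref{lower} shows that \eqref{gap} holds there, with $32R$ in place of $R$. Lemma \ref{mono} and \eqref{choice} give
\[
L_S(t)\ge\ell_\infty+2\delta\qquad\text{for all }t\in[t_1,t_1+\tau]\text{ with }t<T.
\]
If $T<\infty$, we let $t\nearrow T$ and obtain $\ell(S)>\ell_\infty$, which is impossible. If $T=\infty$, then $L_S-L_{\bar S}\ge\delta$ on $[t_1,t_1+\tau]$. Now \eqref{upper} and the second estimate in \eqref{monoest} imply that
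\[
\delta\tau^{\frac34}\le c_3C_0(32R)^2\bar S^{-\frac14},
\]
contrary to \eqref{choice}. This proves \eqref{claim}.

Combining \eqref{claim} with \eqref{lower} and letting $S\to\infty$, we find that $\int_{\{\Th>32R\}}\Th^\rho\le5c_2\delta$ on $[t_0,T)$. As $\Th$ is bounded in $\Om\times(0,t_0)$ and $\delta$ is arbitrarily small, \eqref{ui} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lp}]
Under \eqref{range}, either $2\sigma+3\beta>1$, or the hypothesis of Lemma \ref{kinetic} holds, or \eqref{line} holds. In these three cases \eqref{ui} follows from \eqref{energy}, Lemma \ref{kinetic} and Lemma \ref{noconc}, respectively. It remains to apply Lemma \ref{crit}.
\end{proof}

We turn to pointwise bounds. The lower bound is the obstacle for Debye's law: comparison with the ordinary differential equation $\kappa(\Th)\Th'=-C\Th^2$ is of no use there, because its solutions reach zero in finite time. Instead, we use that the entropy keeps a fixed portion of the body warm.

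\begin{lem}\label{pointwise}
Assume \eqref{range}. There is $C>0$ such that $\frac1C\le\Th\le C$ in $\Om\times(0,T)$.
\end{lem}

\begin{proof}
Put $F=Q(\xi)-\Th\B:\xi+g$. By Lemmas \ref{Lp} and \ref{weighted},
\begin{equation}\label{F}
\sup_{t<T}\int_{(t-1)_+}^t\io|F|^p<\infty\qquad\text{for all }p\in[1,\infty).
\end{equation}
Young's inequality also gives $F\ge-C\Th^2$. Hence both $z=\Th$ and $z=1/\Th$ satisfy an inequality
\begin{equation}\label{sub}
a(z)z_t\le\dv(k(\Th)\nabla z)+\Phi,\qquad\partial_\nu z=0,
\end{equation}
where $c_0s^{-m}\le a(s)\le c_0^{-1}s^m$ for $s\ge1$. In the first case $a=\kappa$ and $\Phi=|F|$. In the second, $a(s)=\kappa(1/s)$ and $\Phi$ is a constant.

\emph{Step 1. If $\sup_{t<T}\|z\|_p<\infty$ for all finite $p$, then $z$ is bounded.} Fix $t_*\in(0,T)$ and $l\ge1+\|z(\cdot,0)\|_\infty$. For $j\ge0$ put
\[
l_j=(2-2^{-j})l,\qquad I_j=(t_*-\tfrac12-2^{-j-1},\,t_*)\cap(0,T),\qquad A_j=|\{z>l_j\}\cap(\Om\times I_j)|.
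\]
Let $G_j(z)=\int_{l_j}^{\max\{z,l_j\}}a(s)(s-l_j)\,ds$. We test \eqref{sub} with $(z-l_j)_+$ times a piecewise linear function of time that vanishes up to $t_*-\frac12-2^{-j-1}$ and equals one from $t_*-\frac12-2^{-j-2}$ on. Using \eqref{F} and H\"older's inequality, we obtain
\[
\sup_{I_{j+1}}\io G_j(z)+\int_{I_{j+1}}\|(z-l_j)_+\|_{H^1}^2\le C2^j\int_{I_j}\int_{\{z>l_j\}}(z^{m+2}+\Phi z)\le C2^jA_j^{\frac9{10}}.
\]
On $\{z>l_{j+1}\}$ we have $z-l_j\ge2^{-j-1}$ and $G_j(z)\ge cl^{-m}4^{-j}$. For $\mu(t)=|\{z(\cdot,t)>l_{j+1}\}|$, this and Sobolev's inequality give
\[
\sup_{I_{j+1}}\mu\le Cl^m8^jA_j^{\frac9{10}},\qquad\int_{I_{j+1}}\mu^{\frac13}\le C8^jA_j^{\frac9{10}}.
\]
Thus $A_{j+1}\le Cl^m32^jA_j^{3/2}$, and $A_j\to0$ provided that $A_0\le cl^{-2m}$. Chebyshev's inequality gives $A_0\le Cl^{-2m-1}$, so this holds for a large $l$ independent of $t_*$. Hence $z(\cdot,t_*)\le2l$.

\emph{Step 2. Application to $\Th$ and $1/\Th$.} Step 1 and Lemma \ref{Lp} provide $\bar\Th\ge1$ with $\Th\le\bar\Th$. Let $s_0=\min_{\bar\Om}\Th_0$. Since $\eta$ is strictly increasing and $\io\eta(\Th)\ge|\Om|\eta(s_0)$, we have
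\[
|\{\Th>\tfrac{s_0}2\}|\ge|\Om|\,\frac{\eta(s_0)-\eta(s_0/2)}{\eta(\bar\Th)-\eta(s_0/2)}>0\qquad\text{for all }t\in(0,T).
\]
For $z=1/\Th$ and $p\ge m+2$, Poincar\'e's inequality therefore yields
\[
\io z^p\le C\|\nabla z^{p/2}\|_2^2+C.
\]
Let $y=\io\int_{1/\bar\Th}^za(s)s^{p-1}ds$, so that $c\io z^{p-m}-C\le y\le C\io z^p$. Testing \eqref{sub} with $z^{p-1}$ gives
\[
y'+c\|\nabla z^{p/2}\|_2^2\le C\io z^{p-1}.
\]
By Young's inequality, $y'+cy\le C$. So $z$ is bounded in every $L^p(\Om)$ with finite $p$, and Step 1 applies once more.
\end{proof}

The theorem now follows from linear parabolic theory.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{pointwise}, the equation
\[
\partial_tE(\Th)=\dv\Big(\frac{k(\Th)}{\kappa(\Th)}\nabla E(\Th)\Big)+F
\]
is uniformly parabolic. In view of \eqref{F}, the De Giorgi--Nash estimates for the conormal problem \cite[Chapter VI]{Lie} show that $\Th$ is uniformly H\"older continuous in $\bar\Om\times[0,T)$.

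The function $U=\int_1^\Th k(s)\,ds$ solves
\[
U_t=\frac{k(\Th)}{\kappa(\Th)}(\Delta U+F),\qquad\partial_\nu U=0,
\]
where the coefficient is now uniformly H\"older continuous. The $L^q$ estimates for this problem \cite[Chapter VII]{Lie}, localized in time, bound $U$ in $W_q^{2,1}(\Om\times((t-1)_+,t))$, uniformly for $t<T$. Since $q>5$, it follows that $\nabla\Th$ is bounded and that $\Th$ obeys the same estimate.

Lemma \ref{weighted}, with the second pair and $r=q$, then bounds $u$ and $v$ in $L^q(((t-1)_+,t);W^{2,q}(\Om))$. The momentum equation gives the corresponding bound for $v_t$ in $L^q$. Lemma \ref{loc} now shows that $T=\infty$, and the asserted estimates follow by embedding.
\end{proof}

\end{document}
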